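# Quark-mass dependence of off-light-cone distributions beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate quark-mass corrections, exact in $z^2m^2$, to the kernels that match space-like quark correlators onto parton distributions. Such corrections were known at one loop, for unpolarised quarks in forward kinematics. For light-quark correlators we obtain the complete $\mathcal O(\alpha_s^2)$ dependence on the mass of a heavy sea quark, for the unpolarised, helicity and transversity operators, in forward and off-forward kinematics. The heavy quark decouples only as $1/(m|z|)$, even in reduced distributions. For forward heavy-quark correlators we obtain, for all three polarisations, the one-loop kernels and the mass dependence of the non-singlet $\alpha_s^{n+1}C_FT_F^n$ terms for every $n$. The one-loop and light-flavour two-loop terms are given in closed form. We also show that the existing gluon-to-heavy-quark kernel contains a term that is absent for a straight gauge link.

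## 1 Introduction

Lattice QCD reaches the partonic structure of hadrons through correlators of fields at space-like separation. Whether these are analysed as quasi-distributions [1] or as pseudo-distributions [2], a perturbative kernel relates them to parton distribution functions (PDFs), generalised parton distributions (GPDs) or distribution amplitudes (DAs).

For massless quarks, the one-loop kernels are known in all channels [3–6]. The unpolarised non-singlet PDF kernel has been pushed to two [7] and three loops [8], and chains of massless quark loops have been summed to all orders [9]. The distances used in simulations are, however, comparable to the inverse charm mass. This matters for charm distributions, and also for light-quark distributions computed with a dynamical charm quark.

Much less is known about massive quarks. One-loop studies exist for the renormalisation of the operators [10] and for quarkonium quasi-DAs [11]. Bertone, Fucilla and Mezrag [12] derived the one-loop unpolarised PDF kernels with all powers of $z^2m^2$, leaving two functions in integral form. At two loops, Clavero and Mateu [13] recently computed the effect of a massive sea quark on the hard coefficient of quasi transverse-momentum-dependent distributions (quasi-TMDs). That coefficient concerns only the threshold limit of the kernels studied here. To our knowledge, no two-loop mass dependence is available for the kernels themselves.

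Our aim is to go beyond Ref. [12] in perturbative order, polarisation and kinematics. We use the dispersive method, in which quark loops are traded for a gluon mass [14], together with its Mellin-transform version [15].

Section 2 fixes the notation, and section 3 contains the one-loop calculation with a massive gluon. The quark-quark kernel is derived at one loop in section 4 and at higher orders in section 5. Section 6 treats the mixing with gluons, section 7 discusses the behaviour of the corrections, and section 8 concludes. Detailed derivations are collected in four appendices.

## 2 Correlators and matching kernels

We consider the operator

$$
O(z_1,z_2)=\bar\psi(z_1)\,\Gamma\;\mathcal P\exp\Big[ig\int_0^1dt\;z\cdot A(z_2+tz)\Big]\psi(z_2), \tag{1}
$$

with $z=z_1-z_2$ along the third axis. We write $\hat v=v^\mu\gamma_\mu$, $\bar y=1-y$ and

$$
a=\frac{\alpha_s}{4\pi},\qquad r=\sqrt{-z^2},\qquad L=\ln\frac{r^2\mu^2e^{2\gamma_E}}{4}.
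$$

The table lists the Dirac matrices, their counterparts for light-like $z$, and the constant $c$ defined in four dimensions by $\gamma^\mu\Gamma\gamma_\mu=c\,\Gamma$. All these matrices anticommute with $\hat z$.

| | $\Gamma$ | light-cone matrix | $c$ |
|---|---|---|---|
| unpolarised | $\gamma^0$ | $\hat z$ | $-2$ |
| helicity | $\gamma^3\gamma_5$ | $\hat z\gamma_5$ | $2$ |
| transversity | $\gamma^0\gamma^1\gamma_5$ | $\hat z\gamma^1\gamma_5$ | $0$ |

We work in $D=4-2\epsilon$ dimensions and in the $\overline{\rm MS}$ scheme, with an anticommuting $\gamma_5$ on open quark lines.

As in Ref. [12], the kernels are defined through on-shell partonic matrix elements. The outgoing and incoming quarks have momenta $p_1$ and $p_2$, pole mass $m$ and Ioffe times $\nu_j=p_j\cdot z$. We treat two configurations together:

* **(F)** forward, with $p_1=p_2=p$, $\nu_1=\nu_2=\nu$ and arbitrary $m$;
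* **(N)** non-forward, with $m=0$ and $p_1,p_2$ parallel and light-like, which determines the kernels of light-quark GPDs and DAs [5].

Quarks in closed loops have arbitrary masses $m_f$ in both cases. "Non-singlet" refers to graphs in which the operator lies on the open quark line.

Let $\mathcal M$ and $\mathcal I$ be the off-light-cone and light-cone matrix elements at the same $\nu_j$, each divided by its tree value. Products of non-singlet loop corrections carry at least two powers of $C_F$. For the colour factors $C_FT_F^n$, the kernel is therefore $\mathcal C=1+\mathcal M-\mathcal I$.

A term $e^{-i\alpha_1\nu_1-i\alpha_2\nu_2}$ in $\mathcal C$ stands for the twist-two operator with fields at $z_1-\alpha_1z$ and $z_2+\alpha_2z$. In case (F), the function $C(y)$ to be convolved with the PDF is defined by

$$
\mathcal C=\int dy\;e^{-i\bar y\nu}\,C(y). \tag{2}
$$

We denote by $\delta\mathcal C$ the kernel minus its value with all masses set to zero, and by $\delta\mathcal C^{(k)}$ its $k$-loop part. Unless stated otherwise, all flavours are active in the coupling and in the light-cone operators.

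## 3 One-loop calculation with a massive gluon

We use the propagator $-ig_{\mu\nu}/(l^2-\lambda^2)$. Terms proportional to $l_\mu l_\nu$ cancel between on-shell states by the Abelian Ward identity. All graphs reduce to

$$
\int\!\frac{d^Dk}{(2\pi)^D}\frac{e^{-ik\cdot z}}{(k^2-M^2)^n}=\frac{i(-1)^n\,I_{n-2}(M,r)}{(4\pi)^{D/2}\,\Gamma(n)},\qquad
I_n(M,r)=\int_0^\infty\! ds\,s^{n-1+\epsilon}e^{-sM^2-r^2/4s}. \tag{3}
$$

Numerators are generated by derivatives in $z$. Under the $s$ integral this gives

$$
k^\mu\to \frac{iz^\mu}{2s},\qquad k^\mu k^\nu\to-\frac{g^{\mu\nu}}{2s}-\frac{z^\mu z^\nu}{4s^2}.
$$

We define $M_w^2=w^2m^2+\bar w\lambda^2$ and quote the contributions to $\mathcal M$ in units of $aC_F(\mu^2e^{\gamma_E})^\epsilon$.

### 3.1 Self-energy contributions

The quark self-energy gives the same factor in $\mathcal M$ and $\mathcal I$, so it drops out of the kernel. A gluon joining two points of the link at distance $tr$ gives

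$$
\mathcal M_{\rm link}=-r^2\int_0^1dt\;\bar t\;I_{-1}(\lambda,tr). \tag{4}
$$

### 3.2 Box contribution

Apart from the tree-level phase, the box graph is

$$
-ig^2C_F\int\!\frac{d^Dl}{(2\pi)^D}\,e^{-il\cdot z}\,
\frac{\bar u_1\gamma^\mu(\hat p_1-\hat l+m)\Gamma(\hat p_2-\hat l+m)\gamma_\mu u_2}{(l^2-2l\cdot p_1)(l^2-2l\cdot p_2)(l^2-\lambda^2)}. \tag{5}
$$

We assign Feynman parameters $\alpha_1,\alpha_2,\alpha_0$ to the three denominators, with measure $[d\alpha]=d\alpha_1d\alpha_2$ on the simplex $\alpha_0+\alpha_1+\alpha_2=1$. The shift $l=k+q$, with $q=\alpha_1p_1+\alpha_2p_2$, gives $M^2=q^2+\alpha_0\lambda^2=M^2_{\alpha_1+\alpha_2}$ in both configurations. With $X_j=\hat p_j-\hat q+m$, the graph becomes

$$
\int[d\alpha]\,e^{-iq\cdot z}\,\bar u_1\gamma^\mu\Big\{\tfrac12\big[\gamma^\nu\Gamma\gamma_\nu+i(\hat z\Gamma X_2+X_1\Gamma\hat z)\big]I_0+\tfrac14\hat z\Gamma\hat z\,I_{-1}-X_1\Gamma X_2\,I_1\Big\}\gamma_\mu u_2, \tag{6}
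$$

where $\hat z\Gamma\hat z=r^2\Gamma$.

In case (N), the $X_j$ are multiples of one light-like slashed vector that annihilates both spinors. Every term containing an $X_j$ then vanishes.

In case (F), $X_j=\alpha_0\hat p+m$. The contraction $\gamma^\mu\cdots\gamma_\mu$ multiplies an antisymmetrised product of $k$ Dirac matrices by $(-1)^k(D-2k)$. The term linear in $X_j$ equals $\alpha_0[\hat z\Gamma,\hat p]$, which has a definite rank $k$ and a vanishing forward matrix element.

In the quadratic term, $\hat p\Gamma\hat p$ has the same rank as $\Gamma$. In four dimensions, $\{\hat p,\Gamma\}$ has rank $0$, $2$ and $3$ for the three rows of the table, so its contraction gives $2-c$. Between the spinors,

$$
\gamma^\mu X_1\Gamma X_2\gamma_\mu\to m^2\big[c(1+\alpha_0^2)+2\alpha_0(2-c)\big]\Gamma=m^2(4\alpha_0+c\bar\alpha_0^2)\,\Gamma .
$$

Hence

$$
\mathcal M_{\rm box}=\int[d\alpha]\,e^{-i\alpha_1\nu_1-i\alpha_2\nu_2}\Big[\frac{c^2}{2}I_0+\frac{c\,r^2}{4}I_{-1}-m^2(4\alpha_0+c\bar\alpha_0^2)I_1\Big]. \tag{7}
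$$

In $D$ dimensions the coefficients acquire $\mathcal O(\epsilon)$ terms. These depend only on the rank of $\Gamma$, so they are the same on and off the light cone.

### 3.3 Vertex contributions

The graph joining the incoming quark to the link is

$$
-g^2C_F\int_0^1dt\int\!\frac{d^Dl}{(2\pi)^D}\,e^{-itl\cdot z}\,\frac{\bar u_1\Gamma(\hat p_2-\hat l+m)\hat z\,u_2}{(l^2-2l\cdot p_2)(l^2-\lambda^2)}. \tag{8}
$$

We introduce a Feynman parameter $w$, shift $l=k+wp_2$ and use $(\bar w\hat p_2+m)\hat zu_2=(2\bar w\nu_2+wm\hat z)u_2$. In case (F), the term $m\Gamma\hat z$ cancels against $m\hat z\Gamma$ from the mirror graph. In case (N) it is absent. The two graphs add up to

$$
\mathcal M_{\rm vertex}=\sum_{j=1,2}\int_0^1\!dt\int_0^1\!dw\,e^{-itw\nu_j}\Big[-2i\bar w\nu_j\,I_0(M_w,tr)+\frac{tr^2}{2}I_{-1}(M_w,tr)\Big]. \tag{9}
$$

### 3.4 Mass-dependent part of the sum

With $x=Mr$, the three integrals decompose exactly as

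$$
\begin{aligned}
I_0&=\Gamma(\epsilon)M^{-2\epsilon}+(r^2/4)^\epsilon\big[\Gamma(-\epsilon)+2k_0^\epsilon(x)\big],\\
M^2I_1&=\Gamma(1+\epsilon)M^{-2\epsilon}+(r^2/4)^\epsilon\big[k_1^\epsilon(x)+2\epsilon k_0^\epsilon(x)\big],\\
\tfrac14r^2I_{-1}&=(r^2/4)^\epsilon\big[\Gamma(1-\epsilon)+k_1^\epsilon(x)\big],
\end{aligned} \tag{10}
$$

where

$$
\begin{aligned}
k_0^u(x)&=(2/x)^uK_u(x)-\tfrac12\Gamma(u)(2/x)^{2u}-\tfrac12\Gamma(-u),\\
k_1^u(x)&=2(x/2)^{1-u}K_{1-u}(x)-\Gamma(1-u).
\end{aligned} \tag{11}
$$

For small $|u|$ these functions vanish at $x=0$, and they obey $x\partial_xk_0^u=-k_1^u-2uk_0^u$. At $u=0$ they become

$$
k_0(x)=K_0(x)+\ln\frac{xe^{\gamma_E}}{2},\qquad k_1(x)=xK_1(x)-1, \tag{12}
$$

both of order $x^2\ln x$ at small $x$.

Equation (10) splits the graphs into three parts. The terms with $M^{-2\epsilon}$ are what eqs. (4)–(9) give at $r=0$, so they form the bare light-cone matrix element. The terms with $\Gamma(-\epsilon)$ and $\Gamma(1-\epsilon)$ contain no mass and form the bare massless kernel $H_\epsilon$. The remainder is $F_\epsilon(m,\lambda)$, so that the bare difference is

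$$
\mathcal M-\mathcal I=aC_F\big[H_\epsilon+F_\epsilon(m,\lambda)\big]. \tag{13}
$$

The remainder is finite at $\epsilon=0$, where it equals

$$
\begin{aligned}
F(m,\lambda)={}&\int[d\alpha]\,e^{-i\alpha_1\nu_1-i\alpha_2\nu_2}\Big[c^2k_0(rM)+\alpha_0\frac{c\lambda^2-4m^2}{M^2}\,k_1(rM)\Big]\\
&+\sum_j\int_0^1\!dt\int_0^1\!dw\,e^{-itw\nu_j}\Big[-4i\bar w\nu_j\,k_0(trM_w)+\frac2t\,k_1(trM_w)\Big]\\
&-4\int_0^1dt\,\frac{\bar t}{t^2}\,k_1(tr\lambda),
\end{aligned} \tag{14}
$$

with $M=M_{\alpha_1+\alpha_2}$.

To remove the explicit $\nu_j$, we write $-i\nu e^{-itw\nu}=w^{-1}\partial_t(e^{-itw\nu}-1)$ and integrate by parts in $t$. With $\alpha=tw$, the second line of eq. (14) becomes

$$
\sum_j\int_0^1\frac{d\alpha}{\alpha}\big(e^{-i\alpha\nu_j}-1\big)h(\alpha)-4\int_0^1dw\,k_0(rM_w), \tag{15}
$$

$$
h(\alpha)=4\bar\alpha\,k_0(rM_\alpha)+2\int_\alpha^1dw\,\frac{2-w}{w}\,k_1\Big(\frac{\alpha rM_w}{w}\Big).
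$$

## 4 Quark-quark kernel at one loop

After subtraction of its poles, $H_\epsilon$ gives

$$
C^{(1)}_{0}(y)=aC_F\Big\{\bar y\Big(c^2+c-\frac{c^2}{2}L\Big)-\Big[\frac{4y(L+1)+8\ln\bar y}{\bar y}\Big]_++4(L+1)\delta(\bar y)\Big\}. \tag{16}
$$

This agrees with the forward limit of eq. (3.4) of Ref. [5] for all three polarisations.

The mass correction is $aC_FF(m,0)$. Let $\rho=mr$. At $\lambda=0$, both functions in $h$ have the argument $\alpha\rho$, so $h=4\bar\alpha k_0-2(2\ln\alpha+\bar\alpha)k_1$. The terms of eq. (15) that do not depend on $\nu$ cancel, because

$$
\frac h\alpha+2k_0=\partial_\alpha\big[2(2\ln\alpha+\bar\alpha)k_0\big]
$$

integrates to zero. The box adds $c^2\bar yk_0-4yk_1/\bar y$, and we find

$$
\boxed{\;\delta C^{(1)}(y)=aC_FB_0(y),\qquad B_0(y)=P(y)\,k_0(\bar y\rho)-8\,\frac{y+\ln\bar y}{\bar y}\,k_1(\bar y\rho),\;} \tag{17}
$$

where $P(y)=c^2\bar y+8y/\bar y$. The mass dependence is an ordinary function, with no plus distribution or contact term.

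For $c=-2$ we can compare with Ref. [12]. Substituting $w=\bar y/t$ in the integrals that define the functions $\Phi$ and $R$ of that paper gives

$$
\Phi(\bar y,\rho)=(y+\ln\bar y)\,\rho K_1(\bar y\rho),\qquad R(\rho)=-\int_0^1dy\,\frac{y}{\bar y}\,k_0(\bar y\rho). \tag{18}
$$

The mass-dependent part of their $Z_{\rm R}$ is then $\frac12\int_0^1dy\,P(y)k_0(\bar y\rho)$. It cancels the subtraction in their plus distribution, and their quark-quark kernel reduces to eqs. (16) and (17).

## 5 Quark-quark kernel beyond one loop

### 5.1 Arbitrary masses and loop order

The non-singlet term $a^{n+1}C_FT_F^n$ comes from the graphs of section 3 with $n$ quark loops inserted in a massless gluon line. These multiply the propagator by $\Pi^n(-l^2)$, where

$$
\Pi(\tau)=8aT_F\sum_f\int_0^1dv\,v\bar v\,\ln\frac{m_f^2+v\bar v\tau}{\mu^2}. \tag{19}
$$

Let $\sigma_n(\lambda^2)=\frac1\pi\,{\rm Im}\,\Pi^n(-\lambda^2+i0)$, and let $\sigma_n^0$ be its value when all $m_f$ vanish. For every $n\ge1$, the mass dependence of this colour factor is

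$$
\boxed{\;\delta\mathcal C^{(n+1)}=aC_F\Big\{\Pi^n(\mu^2)F(m,0)+\int_0^\infty\frac{d\lambda^2}{\lambda^2}\Big[\sigma_n\Big(F(m,\lambda)-\frac{\mu^2F(m,0)}{\mu^2+\lambda^2}\Big)-\sigma_n^0F(0,\lambda)\Big]\Big\}.\;} \tag{20}
$$

To derive this, we start in $D$ dimensions, where all integrals are defined by continuation in $\epsilon$. At large $\tau$, the renormalised polarisation tends to its counterterm $\Pi_\infty$, which does not depend on the masses. Its $n$-th power obeys the dispersion relation

$$
\frac{\Pi^n(\tau)}{\tau}=\frac{\Pi_\infty^n}{\tau}+\int_0^\infty\frac{d\lambda^2}{\lambda^2}\,\sigma_n\Big[\frac1{\tau+\lambda^2}-\frac1\tau\Big]. \tag{21}
$$

The right-hand side is a superposition of massive propagators, so eq. (13) applies to each term. We use eq. (21) at $\tau=\mu^2$ to eliminate $\Pi^n_\infty$ from the coefficient of $F_\epsilon$. The contribution to $(\mathcal M-\mathcal I)/(aC_F)$ is then

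$$
\Pi_\infty^nH_\epsilon+\Pi^n(\mu^2)F_\epsilon(m,0)+\int_0^\infty\frac{d\lambda^2}{\lambda^2}\,\sigma_n\Big[F_\epsilon(m,\lambda)-\frac{\mu^2F_\epsilon(m,0)}{\mu^2+\lambda^2}\Big]. \tag{22}
$$

The first term and the overall counterterms of the two operators are independent of all masses. They cancel when the massless expression is subtracted. The remaining integral converges absolutely near $\epsilon=0$ (appendix A). We may therefore set $\epsilon=0$ in the integrand, which gives eq. (20).

At two loops the flavours contribute additively, with $\sigma_1=\frac43aT_F\sum_fS_f$ and

$$
S_f=\Big(1+\frac{2m_f^2}{\lambda^2}\Big)\sqrt{1-\frac{4m_f^2}{\lambda^2}}\;\theta(\lambda-2m_f).
$$

A flavour with $m_f>0$ contributes

$$
\delta\mathcal C^{(2)}_f=\frac43a^2C_FT_F\Big\{F(m,0)\ln\frac{m_f^2}{\mu^2}+\int_0^\infty\frac{d\lambda^2}{\lambda^2}\big[S_fF(m,\lambda)-F(0,\lambda)\big]\Big\}. \tag{23}
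$$

This includes $m_f=m$. We now perform the dispersive integral when either mass vanishes.

### 5.2 Light quarks with a heavy sea

Let $m=0$, and let one sea quark $Q$ have mass $m_Q$, with $\rho_Q=m_Qr$. By colour conservation, a loop of $Q$ needs at least two gluons. At order $g^4$, it can enter a light-quark correlator only as a gluon self-energy. Equation (23) is thus the *whole* two-loop mass dependence of the non-singlet kernel.

Appendix B evaluates the integrals

$$
G_0(m_Qb)=\int\frac{d\lambda^2}{\lambda^2}S_Q\,K_0(\lambda b),\qquad G_1(m_Qb)=\int\frac{d\lambda^2}{\lambda^2}S_Q\,\lambda b\,K_1(\lambda b).
$$

With $K_j=K_j(x)$, they are

$$
\begin{aligned}
G_0(x)&=\Big(1-\frac{4x^2}3-\frac{4x^4}9\Big)K_0^2-\Big(\frac53+\frac{4x^2}9\Big)xK_0K_1+\Big(\frac{14}9+\frac{4x^2}9\Big)x^2K_1^2,\\
G_1(x)&=\Big(x^2+\frac{4x^4}3\Big)K_0^2+\Big(2+\frac{4x^2}3\Big)xK_0K_1-\Big(\frac53+\frac{4x^2}3\Big)x^2K_1^2 .
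\end{aligned} \tag{24}
$$

The same appendix shows that $\int_0^\infty(d\lambda^2/\lambda^2)(S_Q-1)\,k_j(\lambda b)=g_j(m_Qb)$, where

$$
g_0=G_0-\ell^2+\frac53\ell-\frac{14}9,\qquad g_1=G_1-2\ell+\frac53,\qquad \ell=-\ln\frac{xe^{\gamma_E}}2 . \tag{25}
$$

At $m=0$, the gluon mass enters eq. (14) only as a factor in the arguments of $k_0$ and $k_1$. The two-loop $\overline{\rm MS}$ correction is therefore

$$
\boxed{\;\delta\mathcal C^{(2)}=\frac43a^2C_FT_F\,F(0,m_Q)\Big|_{k_0\to g_0,\;k_1\to g_1}.\;} \tag{26}
$$

For $\rho_Q\gtrsim1$ it is more natural to match onto distributions and a coupling in which $Q$ is not active. The light-cone matrix element then has no heavy loop. In $\mathcal M$, the heavy polarisation at $\tau=0$ converts the coupling to that of the light theory. This also accounts for the heavy loops on external gluons, so the singlet kernels receive no further correction at this order.

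The rest of the insertion is $\frac43aT_F\int(d\lambda^2/\lambda^2)\,S_Q/(\tau+\lambda^2)$. It multiplies the unsubtracted graphs of section 3. Up to terms independent of $\nu_j$, these are eqs. (14) and (15) with $k_0\to K_0$ and $k_1\to xK_1$.

The $\nu_j$-independent terms contain all the ultraviolet poles. They cancel in the reduced correlator, which is normalised to its value at $\nu_j=0$. What remains falls like $1/\lambda$, so the dispersive integral converges. The heavy quark thus adds the following term to the reduced kernel of the light theory:

$$
\boxed{\begin{aligned}
\Delta\mathcal C={}&\frac43a^2C_FT_F\Big\{\int[d\alpha]\big(e^{-i\alpha_1\nu_1-i\alpha_2\nu_2}-1\big)\big[c^2G_0(\rho_Q\sqrt{\alpha_0})+c\,G_1(\rho_Q\sqrt{\alpha_0})\big]\\
&+\sum_j\int_0^1\frac{d\alpha}{\alpha}\big(e^{-i\alpha\nu_j}-1\big)\Big[4\bar\alpha\,G_0(\rho_Q\sqrt{\bar\alpha})+2\int_\alpha^1dw\,\frac{2-w}{w}\,G_1\Big(\frac{\rho_Q\alpha\sqrt{\bar w}}{w}\Big)\Big]\Big\}.
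\end{aligned}} \tag{27}
$$

Equations (26) and (27) hold for PDFs, GPDs and DAs. In the forward case,

$$
\Delta C(y)=\frac43a^2C_FT_F\Big[P(y)G_0(\rho_Q\sqrt y)+c\bar y\,G_1(\rho_Q\sqrt y)+\frac4{\bar y}\int_{\bar y}^1dw\,\frac{2-w}{w}\,G_1\Big(\frac{\rho_Q\bar y\sqrt{\bar w}}{w}\Big)\Big]_+ . \tag{28}
$$

The limit $\rho_Q\to0$ gives an independent two-loop check. The dependence on $L_Q=\ln(m_Q^2/\mu^2)$ must then come from the threshold matching of the coupling and of the PDF. We insert the small-$x$ forms of $G_j$, obtained by setting $g_j=0$ in eq. (25), and remove the coupling term $-\frac43aT_FL_QC_0^{(1)}$. For $y<1$ and $c=\pm2$, the remaining logarithms are

$$
a^2C_FT_F\Big\{\frac43\,\frac{1+y^2}{\bar y}L_Q^2+\Big[\frac{1+y^2}{\bar y}\Big(\frac83\ln y+\frac{40}9\Big)+\frac{16}3\bar y\Big]L_Q\Big\}. \tag{29}
$$

These are the mass logarithms of the known two-loop matching function $A^{\rm NS}_{qq,Q}$ [16].

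### 5.3 Heavy quarks with a light sea

Now take case (F) with $m>0$ and loops of $n_l$ massless flavours. Let $\tilde\mu^2=\mu^2e^{5/3}$. Appendix C shows that the $n_l^n$ term of eq. (20) is

$$
\delta C^{(n+1)}(y)=aC_F\Big(-\frac43aT_Fn_l\,\frac{\partial}{\partial u}\Big)^{n}B_u(y)\Big|_{u=0}, \tag{30}
$$

with the generating function

$$
B_u(y)=\frac{(\tilde\mu^2r^2/4)^u}{\Gamma(1+u)}\Big\{y^u\Big[c(c-2u)\bar y+\frac{8(1-u)y}{\bar y}\Big]k_0^u(\bar y\rho)+\frac4{\bar y}\big[J_u-y^{1+u}\big]k_1^u(\bar y\rho)\Big\}, \tag{31}
$$

$$
J_u=\int_{\bar y}^1dw\,\frac{2-w}{w}\Big(\frac{\bar y^2\bar w}{w^2}\Big)^u .
$$

At $u=0$ this returns eq. (17). The first derivative gives the two-loop term in closed form:

$$
\boxed{\begin{aligned}
\delta C^{(2)}(y)=-\frac43a^2C_FT_Fn_l\Big\{&B_0(y)\ln\frac{\tilde\mu^2re^{\gamma_E}}{2\bar ym}+\Big[P(y)\ln y-2c\bar y+\frac{8\ln\bar y}{\bar y}\Big]k_0(\bar y\rho)\\
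&-\frac8{\bar y}\Big[\ln^2\bar y+\ln\bar y+\frac y2+y\ln y+\frac{\pi^2}6-{\rm Li}_2(\bar y)\Big]k_1(\bar y\rho)\Big\}.
\end{aligned}} \tag{32}
$$

Its $\mu$ dependence cancels the $n_l$ part of the running of $a$ in eq. (17), as required.

## 6 Gluon-quark kernel

At order $\alpha_s$, the heavy-quark operator also has a matrix element between gluons. Appendix D shows that, at fixed Ioffe times, it depends on $m$ and $r$ only through an overall factor $K_0(\rho)$. The forward kernel is

$$
\boxed{\;C_{Qg}(y)=2aT_F\,P_g(y)\Big[2K_0(\rho)+\ln\frac{m^2}{\mu^2}\Big]=2aT_F\,P_g(y)\big[2k_0(\rho)-L\big].\;} \tag{33}
$$

Here $P_g=y^2+\bar y^2$, $y^2-\bar y^2$ and $0$ for the unpolarised, helicity and transversity operators. If the heavy quark is not active, the term $\ln(m^2/\mu^2)$ is omitted. The GPD kernel follows from the massless one through the replacement $L\to L-2k_0(\rho)$.

The unpolarised kernel of Ref. [12] contains the additional term

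$$
4aT_F\,y\bar y\,\rho K_1(\rho). \tag{34}
$$

That kernel was identified with the heavy-quark TMD coefficient [17], on the grounds that the gauge link plays no role at this order. However, an external gluon with polarisation $\varepsilon$ couples to the straight link through $z\cdot\varepsilon$, which is non-zero in TMD kinematics.

Two checks support eq. (33). First, removing the link from our calculation produces exactly the term (34), and so recovers the TMD result (appendix D). Second, the massless kernel in eq. (3.9) of Ref. [5] is proportional to $L$, with no constant term. This is the limit of eq. (33), whereas the term (34) survives at $m=0$.

## 7 Behaviour of the mass corrections

**Quark channel.** As $y\to1$, eq. (17) behaves as $-4aC_F\rho^2\bar y\ln^2\bar y$, while the massless kernel grows like $\ln\bar y/\bar y$. A steeply falling PDF gives most weight to this region. This offers an explanation for the small quark-initiated correction observed in Ref. [12].

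**Gluon channel.** The unpolarised mass correction $4aT_F(y^2+\bar y^2)k_0(\rho)$ is positive. The term (34) adds to it $4aT_Fy\bar y\,k_1(\rho)$, which is negative for all $0<y<1$. The effect of about 15% reported in Ref. [12] comes almost entirely from this channel and should be re-evaluated.

**Heavy sea.** For a small mass, $g_0\simeq-\frac34x^2(2\ell+1)$ and $g_1\simeq3x^2\ell$, so eq. (26) is of order $\rho_Q^2\ln\rho_Q$. For a large mass at fixed Ioffe times, appendix B gives

$$
\Delta\mathcal C=-i\,\frac{\alpha_s^2C_FT_F}{16}\,\frac{\nu_1+\nu_2}{m_Qr}+\mathcal O\Big(\frac{\ln\rho_Q}{\rho_Q^2}\Big). \tag{35}
$$

The decoupling is thus linear in $1/m_Q$, and the leading term is the same for all polarisations. It acts as a shortening of the link by $\alpha_s^2/(12m_Q)$, which the ratio to zero momentum does not remove. In the forward reduced correlator, it multiplies the coefficient of $\nu^N$ by $1-N\alpha_s^2/(12m_Qr)$.

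## 8 Summary and conclusions

We have extended the mass-dependent matching of off-light-cone quark correlators beyond one loop and to all twist-two polarisations.

For light quarks, eqs. (26) and (27) give the complete two-loop effect of a heavy sea quark on the kernels of PDFs, GPDs and DAs. This is the mass dependence needed for next-to-next-to-leading-order analyses of simulations with dynamical charm.

For heavy quarks, eqs. (17) and (33) give the forward one-loop kernels in closed form. They confirm the quark-quark kernel of Ref. [12] and correct its gluon-quark kernel. Equation (20) gives the mass dependence of the $C_FT_F^n$ terms at every order, with the explicit forms (31) and (32) for a massless sea.

The two-loop matching of heavy-quark correlators is still incomplete: we have not computed the $C_F^2$ and $C_FC_A$ terms or the singlet channels. Numerical convolutions with PDFs are also left for future work.

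## Appendix A: Convergence of the dispersive integral

The relations $k_0'=-k_1/x$ and $k_1'=-xK_0$ show that $k_j'$ and $xk_j'$ are bounded. They also show that $k_1$ decreases monotonically from $0$ to $-1$, and that $(k_1/x^2)'=\mathcal O(1/x)$. We write the coefficient of $k_1$ in the box as $c-(4\alpha_0+c\bar\alpha_0^2)m^2/M^2$.

**Small $\lambda$.** Since $0\le M_w-wm\le\lambda$, each term of eq. (14) differs from its value at $\lambda=0$ by $\mathcal O(\lambda)$. For the term $m^2k_1/M^2$ the pointwise bound is $\mathcal O(\lambda/w)$ with $w=\alpha_1+\alpha_2$, and the measure supplies a factor $w$. Hence $F(m,\lambda)-F(m,0)$ and $F(0,\lambda)$ are both $\mathcal O(\lambda)$. The densities grow at most like powers of $\ln\lambda$.

**Large $\lambda$.** Setting $m=0$ changes each $k_j$ by at most a constant times $\ln[1+w^2m^2/(\bar w\lambda^2)]$. The same bound holds for the $t$ integral of the $k_1/t$ term, because $k_1$ is monotonic and $\int_0^1dt\,k_1(tx)/t=-k_0(x)$. This bound and the factor $m^2/M_w^2$ both integrate over $w$ to $\mathcal O(\lambda^{-2}\ln\lambda)$. Therefore

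$$
F(m,\lambda)-F(0,\lambda)=\mathcal O(\lambda^{-2}\ln\lambda).
$$

Moreover $F(0,\lambda)=\mathcal O(\lambda)$, with the growth coming from the link self-energy, and $\sigma_n-\sigma_n^0=\mathcal O(\lambda^{-2})$ up to logarithms.

Up to logarithms, the square bracket in eq. (20) is thus $\mathcal O(\lambda)$ at the origin and $\mathcal O(1/\lambda)$ at infinity. A small $\epsilon$ changes these exponents only by $\mathcal O(\epsilon)$.

## Appendix B: Massive quark loop

Let $\xi=m_Q^2/\lambda^2$. Then $dS_Q/d\xi=-12\xi/\sqrt{1-4\xi}$ for $\xi<1/4$. Integrating by parts and setting $\xi=v\bar v$ gives

$$
\tilde S(s)=\int_0^\infty d\xi\,\xi^{s-1}S_Q=\frac{6\,\Gamma^2(s+2)}{s\,\Gamma(2s+4)},\qquad{\rm Re}\,s>0. \tag{36}
$$

For $-2<{\rm Re}\,s<0$, the same expression is the transform of $S_Q-1$.

For functions of $x$ we use the transform $\tilde f(s)=\int_0^\infty dx\,x^{2s-1}f(x)$. Since $\tilde K_0=2^{2s-2}\Gamma^2(s)$, the definition of $G_0$ gives

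$$
\tilde G_0=\tilde S\,\tilde K_0=\frac{3(s+1)}{(2s+1)(2s+3)}\,N(s),\qquad N(s)=\frac{2^{2s-3}\,\Gamma^4(s)}{\Gamma(2s)}. \tag{37}
$$

The standard integral

$$
\int_0^\infty dx\,x^{\beta-1}K_jK_k=\frac{2^{\beta-3}}{\Gamma(\beta)}\prod_{\pm,\pm}\Gamma\Big(\frac{\beta\pm j\pm k}{2}\Big)
$$

gives the following transforms:

| $f$ | $\tilde f/N$ |
|---|---|
| $K_0^2$ | $1$ |
| $xK_0K_1$ | $s$ |
| $x^2K_0^2$ | $2s^3/(2s+1)$ |
| $x^2K_1^2$ | $2s^2(s+1)/(2s+1)$ |
| $x^3K_0K_1$ | $2s^3(s+1)/(2s+1)$ |
| $x^4(K_1^2-K_0^2)$ | $4s^3(s+1)^2/[(2s+1)(2s+3)]$ |

With the weights $1,-\frac53,-\frac43,\frac{14}9,-\frac49,\frac49$, the rows add up to the rational factor in eq. (37). This proves the first line of eq. (24). The second follows from $G_1=-xG_0'$.

In the strip $-1<{\rm Re}\,s<0$, the expression $2^{2s-2}\Gamma^2(s)$ is the transform of $k_0$. Equation (37) is therefore the transform of $g_0$ in that strip. Moving the inversion contour across $s=0$ removes the terms of $G_0$ that do not vanish at $x=0$, namely $\ell^2-\frac53\ell+\frac{14}9$. Together with $g_1=-xg_0'$, this proves eq. (25).

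For the large-mass limit, we expand eq. (27) in the $\nu_j$ and transform in $\rho_Q$. We write the vertex as in eq. (14), with $k_j\to G_j$. Its term of order $\nu^N$ contains $\int_0^1 dt\,t^{N-1-2s}$ and an integral of $\bar w^{-s}$ times a polynomial. The box contains an integral of $\alpha_0^{-s}$ times a polynomial.

The only singularity with $0<{\rm Re}\,s<1$ is thus a simple pole at $s=\frac12$, from $N=1$. The poles at $s=1$ are at most double. Using $\int_0^\infty dx\,G_{0,1}=\frac\pi2\tilde S(\frac12)=\frac{9\pi^2}{64}$, the first pole gives for each vertex

$$
\frac43a^2C_FT_F\,\frac{-i\nu_j}{\rho_Q}\,\frac{9\pi^2}{64}\int_0^1dw\,\frac{4\bar w+2w}{\sqrt{\bar w}}=-i\pi^2a^2C_FT_F\frac{\nu_j}{\rho_Q},
$$

which is eq. (35).

## Appendix C: Chain of massless quark loops

For massless loops, $\Pi^n(\tau)$ equals $(-\frac43aT_Fn_l\partial_u)^n(\tilde\mu^2/\tau)^u$ at $u=0$. Equation (20) is linear in $\Pi^n$, so it suffices to evaluate it for $(\tilde\mu^2/\tau)^u$. For small negative $u$, the two terms containing $F(m,0)$ cancel. This leaves

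$$
-\frac{\sin\pi u}{\pi}\int_0^\infty\frac{d\lambda^2}{\lambda^2}\Big(\frac{\tilde\mu^2}{\lambda^2}\Big)^u\big[F(m,\lambda)-F(0,\lambda)\big]. \tag{38}
$$

In the proper-time form of the bracket, $\lambda$ appears only through $e^{-s\bar w\lambda^2}$. For example,

$$
2k_0(rM_w)-2k_0(r\lambda\sqrt{\bar w})=\int_0^\infty\frac{ds}s\big(1-e^{-r^2/4s}\big)\big(1-e^{-sw^2m^2}\big)e^{-s\bar w\lambda^2}.
$$

The integral (38) replaces this exponential by $(\tilde\mu^2s\bar w)^u/\Gamma(1+u)$. The $s$ integrals then give the $k$-terms of eq. (10), with $\epsilon\to u$ and $\lambda=0$.

We omit the prefactor of eq. (31) and set $\alpha=\bar y$. The box, eq. (7), contributes

$$
y^u\Big[c(c-2u)\bar y\,k_0^u-\frac{4y}{\bar y}\big(k_1^u+2uk_0^u\big)\Big]. \tag{39}
$$

In the vertices, eq. (9), the weight is $\bar w^ut^{2u}$ and the argument is $tw\rho=\alpha\rho$. They contribute

$$
4\int_0^1d\alpha\,e^{-i\alpha\nu}\Big[-2i\nu\,Uk_0^u+\frac V\alpha k_1^u\Big],\qquad (U,V)=\int_\alpha^1dw\,\Big(\frac{\bar w}{w},\,1\Big)\Big(\frac{\alpha^2\bar w}{w^2}\Big)^u .
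$$

We integrate the first term by parts, with no boundary terms. Since $\alpha\partial_\alpha U=2uU-\bar\alpha^{1+u}$, we have $-\alpha\partial_\alpha(Uk_0^u)=\bar\alpha^{1+u}k_0^u+Uk_1^u$. As $2U+V=J_u$, the vertex kernel is

$$
\frac4{\bar y}\big(2y^{1+u}k_0^u+J_uk_1^u\big).
$$

Adding eq. (39) gives eq. (31). Equation (32) follows from the expansions

$$
k_0^u=(2/x)^uk_0+\mathcal O(u^2),\qquad k_1^u=(2/x)^u(k_1-uk_0)+\mathcal O(u^2),
$$

$$
J_u=-2\ln\bar y-y-u\Big[2\ln^2\bar y+2\ln\bar y+y+y\ln y+\frac{\pi^2}3-2\,{\rm Li}_2(\bar y)\Big]+\mathcal O(u^2).
$$

## Appendix D: Gluon matrix element

At order $g^2$, the colour trace gives $T_F$ and the external field may be treated as Abelian. Two collinear on-shell gluons form a plane wave $A_\mu(p\cdot x)$ with $p^2=p\cdot A=0$. Let $\nu=p\cdot z$, and let $\langle\cdots\rangle$ denote the average along the link. A gauge transformation brings $gA$ to the form

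$$
\mathcal A=g\Big[A-\langle A\rangle-\frac p\nu\,z\cdot\big(A-\langle A\rangle\big)\Big]. \tag{40}
$$

In this gauge $z\cdot\mathcal A=0$ and $\langle\mathcal A\rangle=0$, so the link equals one.

The quark propagator in a plane wave is known exactly [18]. With $\mathcal A_j=\mathcal A(z_j)$, it gives the expectation value of the operator as

$$
\mathcal J=-\int\!\frac{d^4q}{(2\pi)^4}\frac{i\,e^{iq\cdot z}}{q^2-m^2}\,\exp\Big[\frac{-i\nu\langle\mathcal A^2\rangle}{2p\cdot q}\Big]\,
{\rm Tr}\Big[\Gamma\Big(1-\frac{\hat p\hat{\mathcal A}_2}{2p\cdot q}\Big)(\hat q+m)\Big(1-\frac{\hat{\mathcal A}_1\hat p}{2p\cdot q}\Big)\Big]. \tag{41}
$$

Because $p^2=0$, the Gaussian integral at fixed proper time $s$ sets $2p\cdot q=-i\nu/s$. Together with one derivative in $z$, this gives

$$
\int\!\frac{d^4q}{(2\pi)^4}\frac{i\,e^{iq\cdot z}}{q^2-m^2}\,\frac{(1,\;\hat q)}{2p\cdot q}=\frac1{8\pi^2\nu}\Big(iK_0(\rho),\;\frac{mK_1(\rho)}{r}\hat z-\frac{K_0(\rho)}{\nu}\hat p\Big). \tag{42}
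$$

We use $\hat p\hat{\mathcal A}_2(\hat q+m)\hat{\mathcal A}_1\hat p=-2p\cdot q\,\hat p\hat{\mathcal A}_2\hat{\mathcal A}_1$ and ${\rm Tr}\,\Gamma={\rm Tr}\,\Gamma\hat z=0$. The second-order term is then

$$
\mathcal J^{(2)}=\frac{iT_FK_0(\rho)}{8\pi^2\nu}\,{\rm Tr}\big[\Gamma\hat p\big(\hat{\mathcal A}_2\hat{\mathcal A}_1-\langle\mathcal A^2\rangle\big)\big]. \tag{43}
$$

This holds for any profile of the wave, hence also off-forward. It vanishes for transversity.

On the light cone, the same steps replace $2K_0(\rho)$ by $I_0(m,0)$, which becomes $\ln(\mu^2/m^2)$ after subtraction. The kernel is therefore proportional to $2K_0(\rho)+\ln(m^2/\mu^2)$.

For a forward gluon of positive helicity, we keep the terms bilinear in $\varepsilon$ and $\varepsilon^*$ of $A(z_2+tz)=\varepsilon e^{-it\nu}+\varepsilon^*e^{it\nu}$. Define $N_\pm=\bar u_\pm(p)\Gamma u_\pm(p)$ with massless spinors of helicity $\pm$. Then

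$$
{\rm Tr}[\Gamma\hat p\hat\varepsilon\hat\varepsilon^*]=-2N_+,\qquad{\rm Tr}[\Gamma\hat p\hat\varepsilon^*\hat\varepsilon]=-2N_-,\qquad{\rm Tr}[\Gamma\hat p]=N_++N_- .
$$

With $b=(e^{i\nu}-1)/(i\nu)$, eq. (43) becomes

$$
\mathcal J^{(2)}=4aT_FK_0(\rho)\,\frac{N_+Y+N_-Y^*}{i\nu}, \tag{44}
$$

$$
Y=e^{i\nu}-1-2b+2|b|^2=i\nu\int_0^1dy\,\big(y^2e^{iy\nu}-\bar y^2e^{-iy\nu}\big).
$$

Since $N_-=\pm N_+$ for the unpolarised and helicity operators, the coefficient of $e^{iy\nu}$ gives eq. (33). The coefficient of $e^{-iy\nu}$ is the antiquark contribution.

Finally, consider TMD kinematics. Here $\Gamma=\hat\eta$, with $\eta^2=\eta\cdot z=0$. In the gauge $\eta\cdot A=0$ the staple does not contribute at this order. The TMD correlator is then $\mathcal J$ with the straight link removed, that is, $\mathcal J\,e^{-igz\cdot\langle A\rangle}$.

The zeroth-order term of $\mathcal J$ vanishes. Before the colour trace, eqs. (41) and (42) give the first-order term

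$$
\mathcal J^{(1)}=-\frac{mK_1(\rho)}{2\pi^2r}\,\eta\cdot(\mathcal A_1+\mathcal A_2).
$$

We insert eq. (40) and use the polarisation average $|z\cdot\varepsilon|^2\to r^2/2$, together with

$$
{\rm Re}\,b-|b|^2=-\nu\int_0^1dy\,y\bar y\sin y\nu .
$$

The TMD matrix element exceeds eq. (44) by

$$
-igT_F\,z\cdot\langle A\rangle\,\mathcal J^{(1)}=2\eta\cdot p\;4aT_F\,\rho K_1(\rho)\int_0^1dy\,y\bar y\,\big(e^{iy\nu}-e^{-iy\nu}\big), \tag{45}
$$

which is the term (34).
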